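\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\smid}{\,\middle|\,}

\title{Hardy-Muckenhoupt Bounds from Eigenvector Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds $\Psi/4\leq\lambda\leq\Psi$ and $\Psi_2/4\leq\lambda_2\leq\Psi_2$ of Miller, Walkington and Wang for the Dirichlet and Neumann eigenvalues of a weighted graph. The sets that witness the lower bounds are read off from an eigenvector by an explicit rule. The proof needs no Hardy inequality, no capacitary inequality and no modification of the graph.
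\end{abstract}

\section{Introduction}
Let $G=(V,E,\mu,\kappa)$ be a finite connected graph whose vertices carry positive masses $\mu$ and whose edges carry positive conductances $\kappa$. Write $L$ for its Laplacian and $M$ for its diagonal mass matrix. If the edges are viewed as springs, the equation
\begin{align*}
Lx=\lambda Mx
\end{align*}
describes how the masses vibrate. The slowest free vibration corresponds to the Neumann eigenvalue $\lambda_2(G)$. The slowest vibration with a set $S$ held fixed corresponds to the Dirichlet eigenvalue $\lambda(G,S)$.

Cheeger's inequality \cite{AM,Cheeger} estimates $\lambda_2$ by cuts, at the cost of a square root. Miller, Walkington and Wang \cite{MWW} showed that only a constant factor is lost if cuts are replaced by effective resistances $R(A,B)$ between sets. Their Dirichlet content $\Psi$ is the least value of $\mu(A)^{-1}/R(A,S)$, and their Neumann content $\Psi_2$ is the least value of $(\mu(A)^{-1}+\mu(B)^{-1})/R(A,B)$. This paper gives a simpler proof of their two theorems.

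\begin{theorem*}
For every connected weighted graph $G$ and every nonempty $S\subsetneq V$,
\begin{align*}
\frac{\Psi(G,S)}{4}\leq\lambda(G,S)\leq\Psi(G,S).
\end{align*}
\end{theorem*}

\begin{theorem*}
For every connected weighted graph $G$ with at least two vertices,
\begin{align*}
\frac{\Psi_2(G)}{4}\leq\lambda_2(G)\leq\Psi_2(G).
\end{align*}
\end{theorem*}

The difficulty lies in the lower bounds. Given an eigenvector $x$, we take the level set $A=\set{x\geq a}$ for which $a>0$ makes $a^2\mu(A)$ largest. By this choice, the current that the voltages $x$ drive across level $t>0$ is at most $2\lambda a^2\mu(A)/t$. Resistance is voltage divided by current, so the levels between $0$ and $a$ contribute a resistance of at least $1/(4\lambda\mu(A))$. This is the Dirichlet bound. Adding the contribution of the negative levels gives the Neumann bound.

\subsection{Related work}
The proof in \cite{MWW} has three stages. It establishes Muckenhoupt's weighted Hardy inequality \cite{Muck} on a path. It then reduces a general Dirichlet problem to a path by subdividing edges and merging level sets. Finally, it pinches the graph along a zero set, writes $\lambda_2$ as a min-max of two Dirichlet eigenvalues, and recombines the two estimates by a further resistance inequality.

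The Dirichlet theorem is the graph version of a theorem of Maz'ya \cite{Mazya}; see \cite{FU} for Dirichlet forms. The shortest earlier proof for graphs that we know is that of Hua, M\"unch and Wang \cite{HMW}. It rests on the capacitary inequality of Schlichting and Slowik \cite{SS},
\begin{align*}
\int_0^{\max x}\frac{2t\,dt}{R(\set{x>t},\set{x\leq0})}\leq 4\,x^\top Lx.
\end{align*}
To prove this, one solves a boundary value problem for each level set, uses the sign of the resulting equilibrium measures, computes the mutual energies of the solutions, and applies Cauchy-Schwarz to their integral. In the Neumann case, \cite{HMW} splits at a median and obtains $\alpha/8\leq\lambda_2\leq2\alpha$ for a quantity $\alpha$ with $\Psi_2/2\leq\alpha\leq\Psi_2$. This is weaker than the second theorem above. Chen \cite{Chen} had earlier found the two-sided estimate with factor $4$ in dimension one. Independently of \cite{MWW}, Schild \cite{Schild} proved a version for the normalized Laplacian with larger constants.

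In the present proof, each lower bound follows in one line from the same two short lemmas, and the Neumann problem is not reduced to Dirichlet problems. The individual tools are known. Lemma \ref{lem:resistance} is a form of the Nash-Williams inequality \cite{NW}. Its continuous analogue is classical \cite{Mazya}, and it is implicit in the merging step of \cite{MWW}. Summing the eigenvalue equation over a level set is the first step of the ``drop lemma'' of Kwok, Lau and Lee \cite{KLL}, who use it to strengthen Cheeger's inequality. The tail estimate in Lemma \ref{lem:level} is the usual one for a function in weak $L^2$, and the upper bounds are standard test vector arguments, as in \cite{HMW,MWW}. Our contribution is the choice of the level $a$, together with the observation that this choice yields both theorems with the constant $4$. We have not seen this argument elsewhere.

\subsection{Applications}
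The proof gives a rounding rule. From an exact Neumann eigenvector, one sort and two passes of partial sums of the masses produce sets $A,B$ whose ratio $(\mu(A)^{-1}+\mu(B)^{-1})/R(A,B)$ is at most $4\lambda_2$, and hence at most $4\Psi_2$. No resistance has to be computed or estimated in order to select them.

\subsection{Roadmap}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:currents} proves the two lemmas. Sections \ref{sec:dirichlet} and \ref{sec:neumann} deduce the Dirichlet and Neumann theorems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Weighted graphs and Laplacians}
Throughout, $G=(V,E,\mu,\kappa)$ is finite, undirected and connected, $|V|\geq2$, and all masses $\mu_v$ and conductances $\kappa_{uv}$ are positive. We write $\mu(A)=\sum_{v\in A}\mu_v$ and $M=\operatorname{diag}(\mu)$, and we abbreviate $\set{v\in V\smid x_v\geq t}$ to $\set{x\geq t}$. The Laplacian and its quadratic form are
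\begin{align*}
(Lx)_u=\sum_{v:\,uv\in E}\kappa_{uv}(x_u-x_v),\qquad
x^\top Lx=\sum_{uv\in E}\kappa_{uv}(x_u-x_v)^2.
\end{align*}

\subsection{The eigenvalue problems}
\begin{definition}
For nonempty $S\subsetneq V$, the \textbf{Dirichlet eigenvalue} and the \textbf{Neumann eigenvalue} are, respectively,
\begin{align*}
\lambda(G,S)=\min_{x\neq0}\set{\frac{x^\top Lx}{x^\top Mx}\smid x=0\text{ on }S},\qquad
\lambda_2(G)=\min_{x\neq0}\set{\frac{x^\top Lx}{x^\top Mx}\smid x^\top M\one=0}.
\end{align*}
\end{definition}
Both are positive because $G$ is connected. As usual, the minimizers are eigenvectors. A Dirichlet minimizer satisfies $(Lx)_v=\lambda(G,S)\mu_vx_v$ for $v\notin S$, and a Neumann minimizer satisfies $Lx=\lambda_2(G)Mx$.

\subsection{Effective resistance}
\begin{definition}
The \textbf{effective resistance} $R(A,B)$ between disjoint nonempty sets $A,B\subseteq V$ is given by
\begin{align*}
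\frac{1}{R(A,B)}=\min_{y\in\RR^V}\set{y^\top Ly\smid y=1\text{ on }A,\ y=0\text{ on }B}.
\end{align*}
\end{definition}

\section{Currents across level sets}\label{sec:currents}
Regard $x\in\RR^V$ as a vector of voltages, and name the ends of each edge $uv$ so that $x_u\geq x_v$.

\begin{definition}
The \textbf{current across level $t$} is
\begin{align}\label{eq:current}
J_x(t)=\sum_{uv\in E:\ x_u\geq t>x_v}\kappa_{uv}(x_u-x_v)=\sum_{u:\ x_u\geq t}(Lx)_u.
\end{align}
\end{definition}
The two sums agree because an edge inside $\set{x\geq t}$ contributes opposite amounts to $Lx$ at its two ends. The first sum shows that $J_x$ is a step function, that it is positive for $\min x<t\leq\max x$ since $G$ is connected, and that $J_{-x}(t)=J_x(-t)$ for all but finitely many $t$.

Our first lemma says that the levels act as resistors in series.

\begin{lemma}\label{lem:resistance}
Let $x\in\RR^V$ and $b<a$. If $A,B\subseteq V$ are nonempty, with $x\geq a$ on $A$ and $x\leq b$ on $B$, then
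\begin{align*}
R(A,B)\geq\int_b^a\frac{dt}{J_x(t)}.
\end{align*}
\end{lemma}
\begin{proof}
Let $r>0$ be the integral. Let $g=1/J_x$ on $(b,a]$ and $g=0$ elsewhere, and put $y_v=\int_{-\infty}^{x_v}g$. Then $y=r$ on $A$ and $y=0$ on $B$. By Cauchy-Schwarz on each edge and the first sum in \eqref{eq:current},
\[
\frac{r^2}{R(A,B)}\leq y^\top Ly
=\sum_{uv\in E}\kappa_{uv}\left(\int_{x_v}^{x_u}g\right)^2
\leq\sum_{uv\in E}\kappa_{uv}(x_u-x_v)\int_{x_v}^{x_u}g^2
=\int_{\RR}J_x\,g^2=r.\qedhere
\]
\end{proof}

Our second lemma chooses the level.

\begin{lemma}\label{lem:level}
Let $\lambda>0$. Suppose that $x\in\RR^V$ has a positive entry and that $(Lx)_v=\lambda\mu_vx_v$ whenever $x_v>0$. Then there is $a>0$ such that $A=\set{x\geq a}$ is nonempty and
\begin{align*}
\int_0^a\frac{dt}{J_x(t)}\geq\frac{1}{4\lambda\,\mu(A)}.
\end{align*}
\end{lemma}
\begin{proof}
Let $m(t)=\mu(\set{x\geq t})$ and choose $a$ to maximize $t^2m(t)$ over $t>0$. The maximum is attained at a positive entry of $x$, since $m$ vanishes beyond $\max x$ and rounding $t$ up to the nearest entry does not change $m(t)$. With $K=a^2\mu(A)$ we have $m(t)\leq K/t^2$ for all $t>0$.

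Let $0<t\leq a$. Using the second sum in \eqref{eq:current}, and then writing $x_v=t+\int_t^{x_v}ds$, we get
\begin{align*}
0<J_x(t)=\lambda\sum_{v:\ x_v\geq t}\mu_vx_v
=\lambda\left(t\,m(t)+\int_t^\infty m(s)\,ds\right)
\leq\lambda\left(\frac Kt+\frac Kt\right).
\end{align*}
Therefore
\[
\int_0^a\frac{dt}{J_x(t)}\geq\int_0^a\frac{t\,dt}{2\lambda K}=\frac{a^2}{4\lambda K}=\frac{1}{4\lambda\,\mu(A)}.\qedhere
\]
\end{proof}

\section{The Dirichlet problem}\label{sec:dirichlet}
In this section $S$ is a fixed nonempty proper subset of $V$, and $\lambda=\lambda(G,S)$.

\subsection{The Dirichlet content}
\begin{definition}[\cite{MWW}]
The \textbf{Dirichlet content} is
\begin{align*}
\Psi=\Psi(G,S)=\min\set{\frac{\mu(A)^{-1}}{R(A,S)}\smid\varnothing\neq A\subseteq V\setminus S}.
\end{align*}
\end{definition}

\subsection{Bounding the Dirichlet eigenvalue}
\begin{theorem}\label{thm:dirichlet}
The Dirichlet eigenvalue satisfies $\Psi/4\leq\lambda\leq\Psi$.
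\end{theorem}

\begin{proof}[Proof of upper bound]
Let $A$ attain $\Psi$, and let $y$ attain the minimum defining $R(A,S)$. Since $y=0$ on $S$ and $y=1$ on $A$,
\[
\frac{1}{R(A,S)}=y^\top Ly\geq\lambda\,y^\top My\geq\lambda\,\mu(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of lower bound]
Let $x$ be a Dirichlet minimizer, with its sign chosen so that it has a positive entry. Since $x=0$ on $S$, the eigenvalue equation holds wherever $x_v>0$. Lemma \ref{lem:level} therefore supplies $a>0$ and a nonempty set $A=\set{x\geq a}$, which is disjoint from $S$. By Lemma \ref{lem:resistance},
\begin{align*}
R(A,S)\geq\int_0^a\frac{dt}{J_x(t)}\geq\frac{\mu(A)^{-1}}{4\lambda}.
\end{align*}
Hence $\Psi\leq4\lambda$.
\end{proof}

\section{The Neumann problem}\label{sec:neumann}
In this section there is no boundary set, and $\lambda_2=\lambda_2(G)$.

\subsection{The Neumann content}
\begin{definition}[\cite{MWW}]
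The \textbf{Neumann content} is
\begin{align*}
\Psi_2=\Psi_2(G)=\min\set{\frac{\mu(A)^{-1}+\mu(B)^{-1}}{R(A,B)}\smid A,B\subseteq V\text{ disjoint and nonempty}}.
\end{align*}
\end{definition}

\subsection{Bounding the Neumann eigenvalue}
\begin{theorem}\label{thm:neumann}
The Neumann eigenvalue satisfies $\Psi_2/4\leq\lambda_2\leq\Psi_2$.
\end{theorem}

\begin{proof}[Proof of upper bound]
Let $A,B$ attain $\Psi_2$, and let $y$ attain the minimum defining $R(A,B)$. Choose $c\in\RR$ so that $z=y-c\one$ satisfies $z^\top M\one=0$. Then
\begin{align*}
\frac{1}{R(A,B)}=z^\top Lz\geq\lambda_2\,z^\top Mz
\geq\lambda_2\left((1-c)^2\mu(A)+c^2\mu(B)\right)
\geq\frac{\lambda_2}{\mu(A)^{-1}+\mu(B)^{-1}},
\end{align*}
where the last step is Cauchy-Schwarz applied to $(1-c)+c=1$.
\end{proof}

\begin{proof}[Proof of lower bound]
Let $x$ be a Neumann minimizer. It has entries of both signs because $x^\top M\one=0$. Applying Lemma \ref{lem:level} to $x$ and to $-x$ gives $a,b>0$ and disjoint nonempty sets $A=\set{x\geq a}$ and $B=\set{x\leq-b}$. By Lemma \ref{lem:resistance},
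\begin{align*}
R(A,B)\geq\int_{-b}^a\frac{dt}{J_x(t)}
=\int_0^a\frac{dt}{J_x(t)}+\int_0^b\frac{dt}{J_{-x}(t)}
\geq\frac{\mu(A)^{-1}+\mu(B)^{-1}}{4\lambda_2}.
\end{align*}
Hence $\Psi_2\leq4\lambda_2$.
\end{proof}

\end{document}
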